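\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[body={15.5cm,22cm}]{geometry}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Qs}{{\mathsf Q}}
\newcommand{\Ts}{{\mathsf T}}
\newcommand{\Gs}{{\mathsf G}}
\newcommand{\Bf}{{\mathfrak B}}
\newcommand{\Ff}{{\mathfrak F}}
\newcommand{\Jf}{{\mathfrak I}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\ul}{\underline}

\begin{document}
\title{A short proof of the Wronskian solution of the $T$-system
for supersymmetric spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of [Z.\ Tsuboi, Nucl.\ Phys.\ B826 (2010) 399]
that Wronskian-like determinants of Baxter $\Qs$-functions solve the $T$-system
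for $U_{q}(\widehat{gl}(M|N))$. A row operation shows that all these determinants
are, up to constant factors, flag minors of one semi-infinite matrix.
The $T$-system is then the same three-term Pl\"ucker identity at every node,
with no division of the $(M,N)$-hook into regions. Other choices of the three
columns give the functional relations among the $\Qs$-functions and the
B\"acklund transformations. The matrix also yields a Jacobi-Trudi formula for
the determinants labeled by arbitrary Young diagrams.
\end{abstract}

\section{Introduction}
The eigenvalues $\Ts^{(a)}_{s}(x)$ of the transfer matrices of a
$U_{q}(\widehat{gl}(M|N))$ spin chain, labeled by $a\times s$ rectangles,
obey the Hirota equation
\begin{align}
\Ts^{(a)}_{s}(xq^{-1})\Ts^{(a)}_{s}(xq)=
\Ts^{(a)}_{s-1}(x)\Ts^{(a)}_{s+1}(x)+\Ts^{(a-1)}_{s}(x)\Ts^{(a+1)}_{s}(x)
\label{hirota}
\end{align}
and vanish when $a>M$ and $s>N$, that is, outside the $(M,N)$-hook.
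Together with its boundary conditions, this is the $T$-system of \cite{T97,T98}.
For $N=0$ it is solved by discrete Wronskians \cite{KLWZ97}. They are minors
of one matrix, and \eqref{hirota} is a Pl\"ucker identity among them.

Tsuboi \cite{T09} solved the $T$-system for all $M$ and $N$ by block
determinants of Baxter $\Qs$-functions, which extend the supercharacter formula
of Moens and Van der Jeugt \cite{MV03}. The size and the block structure of these
determinants change with $(a,s)$. The proof of the main theorem
(Theorem 3.3 of \cite{T09}) therefore distinguishes seven regions.
On the lines where the block structure changes, it expands a product of two
determinants entry by entry and sums it up again. The companion theorems on the
$\Qs$-functions and on the B\"acklund transformations of \cite{KSZ07,Z07}
need nine and six cases.

The solution was later extended to T-hooks. In \cite{GKLT10}, solutions on three
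strips are sewn together for $gl(4|4)$, and the proof for general rank in
\cite{T11} again goes region by region. The simplest treatment known to us is
that of Kazakov, Leurent and Volin \cite{KLV15}, which uses exterior forms.
It starts from a full solution of the functional relations among the
$\Qs$-functions and has one expression for $\Ts^{(a)}_{s}$ on each strip.
To obtain Tsuboi's theorem in this way, one has to solve those relations by
determinants, match the expressions on neighboring strips, and identify them
with the block determinants.

In this paper we show that the argument for $N=0$ works for all $M$ and $N$,
without any of these steps, once the matrix is enlarged as in \eqref{matrix}.
Every block determinant is a flag minor of this matrix (Lemma \ref{key}), and
each functional relation is the Pl\"ucker identity for three of its columns.
Two known ideas enter the construction. Bordering a matrix whose differences
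have rank one is the standard device for Gram-type solutions of the discrete KP
hierarchy \cite{OHTI93}. Treating the removal of a bosonic index like the
addition of a fermionic one is the bosonization of \cite{GKLV14,KLV15}.
We have not found the matrix \eqref{matrix} or Lemma \ref{key} in the literature.

Section 2 recalls the determinants and states the three theorems of \cite{T09}.
Section 3 introduces the matrix. Section 4 contains a by-product on general
Young diagrams, and section 5 comments on the scope of the method.
The proofs are collected in Appendix \ref{proofs}. The proof of the main theorem
consists of \ref{proof-key} and \ref{proof-T}. No result of \cite{T09} is used
in the appendix.

\section{Wronskian-like formulae and functional relations}
Let $\Bf=\{1,\dots,M\}$, $\Ff=\{M+1,\dots,M+N\}$ and $\Jf=\Bf\sqcup\Ff$, with
gradings $p_{\alpha}=1$ on $\Bf$ and $p_{\alpha}=-1$ on $\Ff$.
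We fix a non-zero number $q^{\frac12}$ and distinct non-zero twist parameters
$z_{\alpha}$ ($\alpha\in\Jf$). The input consists of functions
$\Qs_{b},\Qs_{f},\Qs_{\{b,f\}}$ ($b\in\Bf$, $f\in\Ff$) which equal $1$ at $x=0$
and satisfy
\begin{align}
(z_{b}-z_{f})\Qs_{b}(x)\Qs_{f}(x)
=z_{b}\Qs_{\{b,f\}}(xq)-z_{f}\Qs_{\{b,f\}}(xq^{-1}).
\label{input}
\end{align}
For $I\subset\Jf$ we always write
\begin{align*}
B=I\cap\Bf,\qquad F=I\cap\Ff,\qquad m=|B|,\qquad n=|F|,\qquad d=m-n.
\end{align*}
A set which labels rows or columns is read in increasing order.

For a Young diagram $\mu$ with conjugate $\mu'$, put
\begin{align}
S=\{\mu_{i}+d-i+1\}_{i\ge1}\cap\Zb_{\ge1},\qquad
R=\{\mu'_{j}-d-j+1\}_{j\ge1}\cap\Zb_{\ge1}.
\label{RS}
\end{align}
Then $|S|=|R|+d$ (see Appendix \ref{proof-key}), and we define
\begin{align}
W^{I}_{\mu}(y)=\frac{(-1)^{|R||S|}}{C_{I}}
\begin{vmatrix}
\left(\dfrac{\Qs_{\{b,f\}}(y)}{z_{b}-z_{f}}\right)_{b\in B,\,f\in F} &
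\left(z_{b}^{\sigma-1}\Qs_{b}(yq^{2\sigma-1})\right)_{b\in B,\,\sigma\in S}\\[14pt]
\left((-z_{f})^{\rho-1}\Qs_{f}(yq^{1-2\rho})\right)_{\rho\in R,\,f\in F} & 0
\end{vmatrix}.
\label{W}
\end{align}
The constant $C_{I}$ is fixed by $W^{I}_{\emptyset}(0)=1$. It is the classical
Cauchy-Vandermonde determinant\footnote{See \cite{BF94,MV03}, or argue as follows.
The determinant times $\prod(z_{b}-z_{f})$ is a polynomial of degree
$\binom{m}{2}+\binom{n}{2}$, alternating in the $z_{b}$ and in the $z_{f}$.
This gives \eqref{cauchy} up to a numerical factor. The residue at
$z_{\min B}=z_{\min F}$ shows that the factor is the same for $(m,n)$ and
$(m-1,n-1)$. For $mn=0$ it is $1$, by Vandermonde's formula.}
\begin{align}
C_{I}=\frac{\prod_{b<b'}(z_{b'}-z_{b})\prod_{f<f'}(z_{f}-z_{f'})}
{\prod_{b,f}(z_{b}-z_{f})}\qquad (b,b'\in B,\quad f,f'\in F).
\label{cauchy}
\end{align}
The $\Ts$- and $\Qs$-functions are
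\begin{gather}
\Ts^{I}_{\mu}(x)=W^{I}_{\mu}(xq^{-\frac{3d}{2}+\mu'_{1}-\mu_{1}}),\qquad
\Qs_{I}(x)=W^{I}_{\emptyset}(xq^{-d}),
\label{TQ}\\
\Ts^{(a),I}_{s}(x)=W^{I}_{(s^{a})}(xq^{-\frac{3d}{2}+a-s}).
\label{Tas}
\end{gather}
We use \eqref{Tas} for $a,s\ge0$ and for $a=0$, $s<0$, with
$(s^{a})=\emptyset$ if $as=0$. For all other integers $a,s$ we set
$\Ts^{(a),I}_{s}=0$.

These are the functions $\Ts_{\mu}^{B_{m},F_{n}}$ and
$\Ts^{(a),B_{m},F_{n}}_{s}$ of \cite{T09}. Indeed, the $(m,n)$-index used there
is $|S|+1$, and the sign $(-1)^{(m+n+1)|S|}$ used there equals $(-1)^{|R||S|}$.
Formula \eqref{TQ} gives $\Qs_{\emptyset}=1$, and it returns the input functions
for $I=\{b\},\{f\},\{b,f\}$. The next three statements are
Theorems 3.2, 3.3 and 3.4 of \cite{T09}.

\begin{theorem}\label{th-Q}
For distinct $\alpha,\beta\in\Jf\setminus I$ and $p=p_{\alpha}$, we have
\begin{multline}
(z_{\alpha}-z_{\beta})\Qs_{I}(x)\Qs_{I\sqcup\{\alpha,\beta\}}(x)
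=z_{\alpha}\Qs_{I\sqcup\{\alpha\}}(xq^{p})\Qs_{I\sqcup\{\beta\}}(xq^{-p})\\
-z_{\beta}\Qs_{I\sqcup\{\alpha\}}(xq^{-p})\Qs_{I\sqcup\{\beta\}}(xq^{p})
\qquad\text{if}\quad p_{\alpha}=p_{\beta},
\label{QQ1}
\end{multline}
\begin{multline}
(z_{\alpha}-z_{\beta})\Qs_{I\sqcup\{\alpha\}}(x)\Qs_{I\sqcup\{\beta\}}(x)
=z_{\alpha}\Qs_{I}(xq^{-p})\Qs_{I\sqcup\{\alpha,\beta\}}(xq^{p})\\
-z_{\beta}\Qs_{I}(xq^{p})\Qs_{I\sqcup\{\alpha,\beta\}}(xq^{-p})
\qquad\text{if}\quad p_{\alpha}=-p_{\beta}.
\label{QQ2}
\end{multline}
\end{theorem}

The proof is in Appendix \ref{proof-Q}. The main theorem reads as follows.

\begin{theorem}\label{th-T}
For every $I\subset\Jf$, the functions $\Ts^{(a)}_{s}=\Ts^{(a),I}_{s}$ satisfy
\eqref{hirota} for all $a,s\ge1$, and they vanish if $a>m$ and $s>n$. Moreover,
\begin{align}
\Ts^{(m)}_{s}(xq^{-1})\Ts^{(m)}_{s}(xq)&=\Ts^{(m)}_{s-1}(x)\Ts^{(m)}_{s+1}(x)
&&(s>n),\label{red1}\\
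\Ts^{(a)}_{n}(xq^{-1})\Ts^{(a)}_{n}(xq)&=\Ts^{(a-1)}_{n}(x)\Ts^{(a+1)}_{n}(x)
&&(a>m),\label{red2}\\
\Ts^{(m)}_{n+c}(x)&=
\left(\frac{\prod_{b\in B}z_{b}}{\prod_{f\in F}(-z_{f})}\right)^{c}
\Ts^{(m+c)}_{n}(x)&&(c\ge0).\label{dual}
\end{align}
The values on the outer boundary of the hook are
\begin{align}
\Ts^{(a)}_{0}(x)=\Qs_{I}(xq^{a-\frac d2})\quad(a\ge0),\qquad
\Ts^{(0)}_{s}(x)=\Qs_{I}(xq^{-s-\frac d2})\quad(s\in\Zb).
\label{outer}
\end{align}
On the inner boundary ($a=m$, $s\ge n$, or $s=n$, $a\ge m$) they are,
with $e=a+s-\frac{m+n}{2}$,
\begin{align}
\Ts^{(a)}_{s}(x)=\prod_{b\in B}z_{b}^{s-n}\prod_{f\in F}(-z_{f})^{a-m}
\prod_{b\in B,\,f\in F}(z_{b}-z_{f})\cdot\Qs_{B}(xq^{e})\Qs_{F}(xq^{-e}).
\label{inner}
\end{align}
\end{theorem}

We prove it in Appendix \ref{proof-T}. The B\"acklund transformations relate
$I$ to the set
\begin{align*}
I_{\alpha}=I\setminus\{\alpha\}\quad\text{for}\quad\alpha\in B,\qquad
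I_{\alpha}=I\sqcup\{\alpha\}\quad\text{for}\quad\alpha\in\Ff\setminus F.
\end{align*}

\begin{theorem}\label{th-B}
For $\alpha\in B\sqcup(\Ff\setminus F)$ and $a,s\ge0$, we have
\begin{multline}
\Ts^{(a+1),I}_{s}(x)\Ts^{(a),I_{\alpha}}_{s}(xq^{\frac32})
-\Ts^{(a),I}_{s}(xq)\Ts^{(a+1),I_{\alpha}}_{s}(xq^{\frac12})\\
=z_{\alpha}\Ts^{(a+1),I}_{s-1}(xq)\Ts^{(a),I_{\alpha}}_{s+1}(xq^{\frac12}),
\label{bac1}
\end{multline}
\begin{multline}
\Ts^{(a),I}_{s+1}(xq)\Ts^{(a),I_{\alpha}}_{s}(xq^{\frac12})
-\Ts^{(a),I}_{s}(x)\Ts^{(a),I_{\alpha}}_{s+1}(xq^{\frac32})\\
=z_{\alpha}\Ts^{(a+1),I}_{s}(xq)\Ts^{(a-1),I_{\alpha}}_{s+1}(xq^{\frac12}).
\label{bac2}
\end{multline}
\end{theorem}

This is shown in Appendix \ref{proof-B}. In \cite{T09}, each theorem has a second
half about functions $\overline{\Qs}$ and $\overline{\Ts}$. Its hypothesis,
definitions and conclusions are those above with $q$ replaced by $q^{-1}$.
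Since $q$ is arbitrary here, that half is included.

\section{$T$- and $\Qs$-functions as flag minors}
Fix a base point $x_{0}$. For $k\in\Zb_{\ge0}$, define a column vector $X(k)$,
a row vector $Y(k)$ and an $M\times N$ matrix $Z(k)$ by
\begin{gather*}
X_{b}(k)=z_{b}^{k}\Qs_{b}(x_{0}q^{2k+1}),\qquad
Y_{f}(k)=z_{f}^{-k-1}\Qs_{f}(x_{0}q^{2k+1}),\\
Z_{bf}(k)=\left(\frac{z_{b}}{z_{f}}\right)^{k}
\frac{\Qs_{\{b,f\}}(x_{0}q^{2k})}{z_{b}-z_{f}}.
\end{gather*}
The relation \eqref{input} at $x=x_{0}q^{2k+1}$ says that
\begin{align}
Z(k+1)=Z(k)+X(k)Y(k).\label{rankone}
\end{align}
Our matrix is
\begin{align}
{\mathcal M}=
\left(\begin{array}{cc|cccc}
1_{M}&Z(0)&X(0)&X(1)&X(2)&\cdots\\ \hline
0&Y(0)&-1&0&0&\cdots\\
0&Y(1)&0&-1&0&\cdots\\
0&Y(2)&0&0&-1&\cdots\\
\vdots&\vdots&\vdots&\vdots&\vdots&\ddots
\end{array}\right),
\label{matrix}
\end{align}
where $1_{M}$ is the unit matrix. We label its rows by
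$\ul{1},\dots,\ul{M},0,1,2,\dots$ and its columns by
$\ul{1},\dots,\ul{M+N},0,1,2,\dots$, in this order. For a finite set $K$ of
columns, the {\em flag minor} $[K]$ is the minor on the columns $K$ and the
first $|K|$ rows. To a set $I$, a Young diagram $\mu$ and an integer
$L\ge\mu'_{1}$ we attach the sets of columns
\begin{align*}
A_{I}=\{\ul{b}\mid b\in\Bf\setminus B\}\cup\{\ul{f}\mid f\in F\},\qquad
J^{L}_{\mu}=\{\mu_{i}+L-i\mid 1\le i\le L\}.
\end{align*}

\begin{lemma}\label{key}
Let $t\ge0$ be an integer with $t+d\ge\mu'_{1}$.
Then $A_{I}\cup J^{t+d}_{\mu}$ has $M+t$ elements, and
\begin{align}
[A_{I}\cup J^{t+d}_{\mu}]=c_{I}\,\gamma_{I}^{\,t}\,W^{I}_{\mu}(x_{0}q^{2t}),
\qquad
\gamma_{I}=(-1)^{d+1}\frac{\prod_{b\in B}z_{b}}{\prod_{f\in F}z_{f}}.
\label{flag}
\end{align}
Here $c_{I}=\pm C_{I}$, with a sign that depends only on $B$.
\end{lemma}

The proof is in Appendix \ref{proof-key}. Its mechanism is visible for
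$M=N=t=1$ and $I=\Jf$. The minors for $\mu=\emptyset$ and $\mu=(1)$ are then
\begin{align*}
\begin{vmatrix}Z(0)&X(0)\\Y(0)&-1\end{vmatrix}=-Z(1),\qquad
\begin{vmatrix}Z(0)&X(1)\\Y(0)&0\end{vmatrix}
=\begin{vmatrix}Z(1)&X(1)\\Y(0)&0\end{vmatrix}.
\end{align*}
Thus determinants \eqref{W} of different sizes become minors of the same size.
Taking one more row multiplies the spectral parameter by $q^{2}$.

\section{$\Ts$-functions for general Young diagrams}
This section is not needed for the theorems above. Suppose that the input
functions are meromorphic, and put
\begin{align*}
\Gs_{\mu}(x)=\Ts^{I}_{\mu}(x)/\Qs_{I}(xq^{-\frac d2+\mu'_{1}-\mu_{1}}),
\qquad \Gs_{(0)}=1,\qquad \Gs_{(s)}=0\quad(s<0).
\end{align*}

\begin{proposition}\label{JT}
For every Young diagram $\mu$,
\begin{align}
\Gs_{\mu}(x)=\det_{1\le i,j\le\mu'_{1}}
\left(\Gs_{(\mu_{i}-i+j)}(xq^{\mu'_{1}-\mu_{1}+\mu_{i}-i-j+1})\right).
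\label{JTeq}
\end{align}
\end{proposition}

The proof in Appendix \ref{proof-JT} applies the Gauss decomposition argument of
\cite{NNSY00} to ${\mathcal M}$. An approach along the lines of \cite{NNSY00}
was suggested in \cite{T09}.

Conjecture 3.5 of \cite{T09} asserts that $\Gs_{\mu}$ equals the tableau sum
${\mathcal F}_{\lambda\subset\nu}$ of the analytic Bethe ansatz on the diagram
$\mu$ rotated by 180 degrees. Here $\nu=(\mu_{1}^{\ell})$,
$\lambda_{i}=\mu_{1}-\mu_{\ell+1-i}$ and $\ell=\mu'_{1}$.
This was established in \cite{T09} for rectangles, and the general case is
listed as open in \cite{T21}. The tableau sums are known to satisfy
\cite{T97,T98,T09}
\begin{align*}
{\mathcal F}_{\lambda\subset\nu}(x)=\det_{1\le i,j\le\nu'_{1}}
\left({\mathcal F}_{(\nu_{j}-\lambda_{i}+i-j)}
(xq^{\nu_{1}-\nu'_{1}-\nu_{j}-\lambda_{i}+i+j-1})\right).
\end{align*}
Under $(i,j)\to(\ell+1-i,\ell+1-j)$ this becomes the determinant in
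\eqref{JTeq}, with ${\mathcal F}$ in place of $\Gs$. Hence the conjecture follows
from Proposition \ref{JT} and the known case of a single row.

\section{Discussions}
The proofs of Theorems \ref{th-Q}--\ref{th-B} use the relation \eqref{input}
only through \eqref{rankone}. They use no analytic property of the
$\Qs$-functions and never divide by one. They therefore apply to mutually
commuting $\Qs$-operators, and also when $q$ is a root of unity.

The size of the minors in \eqref{flag} grows with the Young diagram, so
\eqref{W} remains the better formula for computations. We have not treated the
T-hooks of \cite{GKLT10,T11,KLV15}, nor the converse statement that a generic
solution of the Hirota equation has Wronskian form. It would be useful to have
an analogue of ${\mathcal M}$ for T-hooks.

\appendix
\section{Proof of the functional relations}\label{proofs}
We write $Ku$ for $K\cup\{u\}$, and so on. For any matrix and any three columns
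$u<v<w$ outside $K$, the flag minors satisfy the three-term Pl\"ucker identity
\begin{align}
[Kv]\,[Kuw]=[Ku]\,[Kvw]+[Kw]\,[Kuv].\label{plucker}
\end{align}
For $K=\emptyset$, this says that the $3\times3$ determinant made of the first
row, the first row again and the second row vanishes. In general, move the
columns $K$ to the front, which changes all three terms by the same sign, and
apply the case $K=\emptyset$ to the Schur complement of the leading
$|K|\times|K|$ block. That block may be assumed invertible because
\eqref{plucker} is a polynomial identity.

\subsection{Proof of Lemma \ref{key}}\label{proof-key}
Put $J=J^{t+d}_{\mu}$. Since $|A_{I}|=M-d$, the minor has order $M+t$.
The numbers $\mu_{i}-i$ and $j-1-\mu'_{j}$ ($i,j\ge1$) label the vertical and
the horizontal steps of the boundary of $\mu$, so they list every integer
exactly once \cite[I.(1.7)]{M95}. Add $t+d$ to them and compare with \eqref{RS}:
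\begin{align*}
\{k\in J\mid k\ge t\}=\{t+\sigma-1\mid\sigma\in S\},\qquad
\{0,\dots,t-1\}\setminus J=\{t-\rho\mid\rho\in R\}.
\end{align*}
In particular, counting the elements of $J$ gives $|S|=|R|+d$.

Expansion along the unit columns $\ul{b}$ ($b\notin B$) deletes the rows
$\ul{b}$ and gives a sign that depends only on $B$. To each remaining row
$\ul{b}$, add $X_{b}(k)$ times the row $k$, for $0\le k<t$.
By \eqref{rankone} this turns $Z(0)$ into $Z(t)$, and it erases the entries
$X_{b}(k)$ with $k<t$.

Next move the rows $t-\rho$ ($\rho\in R$) to the bottom, one by one in order of
increasing $\rho$. The row $t-\rho$ passes $\rho-1$ rows, and we absorb the
resulting sign into it. The determinant is now
\begin{align*}
\begin{vmatrix}
\bigl(Z_{bf}(t)\bigr)_{b\in B,\,f\in F}&0&
\bigl(X_{b}(t+\sigma-1)\bigr)_{b\in B,\,\sigma\in S}\\[4pt]
\ast&-1_{t-|R|}&0\\[4pt]
\bigl((-1)^{\rho-1}Y_{f}(t-\rho)\bigr)_{\rho\in R,\,f\in F}&0&0
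\end{vmatrix}.
\end{align*}
Expansion along the middle columns gives the sign $(-1)^{(m+n+1)(t-|R|)}$.
It equals $(-1)^{(d+1)t}(-1)^{|R||S|}$, since $|S|=|R|+d$.
Finally, take the factor $z_{b}^{t}$ out of each row $b$ and $z_{f}^{-t}$ out of
each column $f$. What is left is the determinant in \eqref{W} at
$y=x_{0}q^{2t}$. \qed

\medskip
From now on, given $y$, we take $t$ large and put $x_{0}=yq^{-2t}$ and $L=t+d$.
By Lemma \ref{key}, minors of order $M+t$ give the functions $W$ at $y$, and
minors of order $M+t+1$ give them at $yq^{2}$. We write $W$ for $W(y)$,
$\dot W$ for $W(yq^{2})$, and $\langle i,j\rangle$ for $\{i,i+1,\dots,j-1\}$.
The passage from $I$ to $I_{\alpha}$ lowers $d$ by one, and for either grading
of $\alpha$,
\begin{align}
A_{I_{\alpha}}=A_{I}\cup\{\ul{\alpha}\},\qquad
\gamma_{I}=-z_{\alpha}\gamma_{I_{\alpha}}.
\label{step}
\end{align}

\subsection{Proof of Theorem \ref{th-Q}}\label{proof-Q}
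Take $\alpha<\beta$ in $B\sqcup(\Ff\setminus F)$ and put
$I_{\alpha\beta}=(I_{\alpha})_{\beta}$. Apply \eqref{plucker} to
$K=A_{I}\cup\langle0,L-1\rangle$ and the columns $\ul{\alpha},\ul{\beta},L-1$.
By \eqref{flag} and \eqref{step},
\begin{align*}
z_{\alpha}W^{I_{\alpha}}_{\emptyset}\dot W^{I_{\beta}}_{\emptyset}
-z_{\beta}\dot W^{I_{\alpha}}_{\emptyset}W^{I_{\beta}}_{\emptyset}
=\kappa\,W^{I}_{\emptyset}\dot W^{I_{\alpha\beta}}_{\emptyset},
\end{align*}
with $\kappa$ independent of $y$. Setting $y=0$ gives
$\kappa=z_{\alpha}-z_{\beta}$. For $y=xq^{-d}$ we obtain
\begin{align*}
z_{\alpha}\Qs_{I_{\alpha}}(xq^{-1})\Qs_{I_{\beta}}(xq)
-z_{\beta}\Qs_{I_{\alpha}}(xq)\Qs_{I_{\beta}}(xq^{-1})
=(z_{\alpha}-z_{\beta})\Qs_{I}(x)\Qs_{I_{\alpha\beta}}(x).
\end{align*}
This is \eqref{QQ1} or \eqref{QQ2}, according to the gradings, for the set
$I\setminus\{\alpha,\beta\}$. Both relations only change sign when $\alpha$
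and $\beta$ are exchanged, so all of them are obtained. \qed

\subsection{Proof of Theorem \ref{th-T}}\label{proof-T}
{\it The Hirota equation.} The set $J^{L}_{(s^{a})}$ consists of an initial
interval and, after a gap of length $s$, a block of length $a$. Put
\begin{align}
i=L-a,\qquad j=i+s,\qquad k=j+a,\qquad
K=A_{I}\cup\langle0,i\rangle\cup\langle j+1,k\rangle.
\label{K}
\end{align}
For $a,s\ge1$, the columns $i<j<k$ lie outside $K$, and $|K|=M+t-1$.
The lengths of the block and of the gap are as follows:
\begin{align}
\begin{array}{c|c|ccc|ccc}
&K&Ki&Kj&Kk&Kjk&Kik&Kij\\ \hline
\text{block}&a-1&a-1&a&a&a+1&a&a\\
\text{gap}&s+1&s&s&s+1&s&s&s-1
\end{array}
\label{table}
\end{align}
Apply \eqref{plucker} to $i,j,k$. By \eqref{flag}, each term contains the factor
$c_{I}^{2}\gamma_{I}^{2t+1}$. Cancelling it and writing
$W_{a,s}=W^{I}_{(s^{a})}$, we get
\begin{align*}
W_{a,s}\dot W_{a,s}=W_{a-1,s}\dot W_{a+1,s}+W_{a,s+1}\dot W_{a,s-1}.
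\end{align*}
For $y=xq^{-\frac{3d}{2}+a-s-1}$, this is \eqref{hirota}.

\medskip\noindent
{\it The boundary conditions.} The values \eqref{outer} are immediate from
\eqref{TQ} and \eqref{Tas}. If $a>m$ and $s>n$, then $|S|>m$ by \eqref{RS}.
The last $|S|$ columns in \eqref{W} are supported on $m$ rows, so the
determinant vanishes.

On the inner boundary, \eqref{RS} gives $S=\{s-n+1,\dots,s-n+m\}$ and
$R=\{a-m+1,\dots,a-m+n\}$. The off-diagonal blocks in \eqref{W} are then square.
The determinant is the product of their determinants times $(-1)^{mn}$, and this
sign cancels $(-1)^{|R||S|}$. Take $z_{b}^{s-n}$ out of the rows of the upper
block and $(-z_{f})^{a-m}$ out of the columns of the lower block. Then
\begin{align*}
W^{I}_{(s^{a})}(y)=\frac{C_{B}C_{F}}{C_{I}}
\prod_{b\in B}z_{b}^{s-n}\prod_{f\in F}(-z_{f})^{a-m}\cdot
\Qs_{B}(yq^{2(s-n)+m})\,\Qs_{F}(yq^{-2(a-m)-n}).
\end{align*}
By \eqref{cauchy}, this is \eqref{inner} for $y=xq^{-\frac{3d}{2}+a-s}$.
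The relations \eqref{red1}--\eqref{dual} follow by substituting \eqref{inner},
since $e$ depends on $a$ and $s$ only through $a+s$. \qed

\subsection{Proof of Theorem \ref{th-B}}\label{proof-B}
Keep \eqref{K} and write $V_{a,s}=W^{I_{\alpha}}_{(s^{a})}$.
Apply \eqref{plucker} to the columns $\ul{\alpha},i,j$ for $a,s\ge1$, and to the
columns $\ul{\alpha},j,k$ for $a\ge1$, $s\ge0$. (The entries of \eqref{table}
without $i$ remain valid for $s=0$.) After division by
$c_{I}c_{I_{\alpha}}\gamma_{I}^{t}\gamma_{I_{\alpha}}^{t+1}$,
formulae \eqref{flag}, \eqref{step} and \eqref{table} give
\begin{align*}
W_{a-1,s}\dot V_{a,s}&=-z_{\alpha}V_{a-1,s+1}\dot W_{a,s-1}+W_{a,s}\dot V_{a-1,s},\\
W_{a,s}\dot V_{a,s+1}&=-z_{\alpha}V_{a-1,s+1}\dot W_{a+1,s}+W_{a,s+1}\dot V_{a,s}.
\end{align*}
For $y=xq^{-\frac{3d}{2}+a-s}$, the first line is \eqref{bac1} with $a-1$ in
place of $a$, and the second is \eqref{bac2}. There remain \eqref{bac1} for
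$s=0$ and \eqref{bac2} for $a=0$. In both, the two products on the left are
equal by \eqref{outer}, and the right hand side is zero by definition. \qed

\subsection{Proof of Proposition \ref{JT}}\label{proof-JT}
Put $\ell=\mu'_{1}$ and $h_{s}=W^{I}_{(s)}/W^{I}_{\emptyset}$, with $h_{s}=0$
for $s<0$. Let $P_{j}=A_{I}\cup\langle0,L-j\rangle$ for $0\le j\le\ell$.
Both sides of \eqref{JTeq} are meromorphic, so we may take $y$ near $0$.
Then $[P_{j}]\ne0$ by \eqref{flag}.

For $1\le j\le\ell$, subtract from the $(|P_{j}|+1)$-th row of ${\mathcal M}$
the combination of earlier rows that makes it vanish on the columns $P_{j}$.
No flag minor changes. Let $u_{j}(k)$ be the new entry of this row in the column
$k\ge0$. It is zero for $k<L-j$, and $[P_{j}k]=[P_{j}]\,u_{j}(k)$ for $k\ge L-j$.
So \eqref{flag} gives
\begin{align*}
u_{j}(k)/u_{j}(L-j)=h_{k-L+j}(yq^{2-2j}).
\end{align*}
All $\ell$ new rows vanish on $P_{\ell}$. Therefore
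\begin{align*}
[A_{I}\cup J^{L}_{\mu}]=[P_{\ell}]\det_{1\le i,j\le\ell}\bigl(u_{j}(\mu_{i}+L-i)\bigr),
\qquad
[P_{0}]=[P_{\ell}]\prod_{j=1}^{\ell}u_{j}(L-j).
\end{align*}
The quotient of these equations is
$W^{I}_{\mu}(y)/W^{I}_{\emptyset}(y)=\det\bigl(h_{\mu_{i}-i+j}(yq^{2-2j})\bigr)$.
For $y=xq^{-\frac{3d}{2}+\mu'_{1}-\mu_{1}}$, this is \eqref{JTeq}. \qed

\end{document}
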